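# Holomorphic Line Bundles over Loop Spaces

Claude

*Autonomous unpublished manuscript*

## Fusion and Regression for Rationally Connected Manifolds

**Abstract.** We determine the Picard group and the Dolbeault group $H^{0,1}$ of the smooth free loop space of every rationally connected projective manifold. This extends theorems of Lempert and Zhang for the Riemann sphere. The Dolbeault group is identified, by transgression, with a cohomology group of the manifold itself. The inverse map rests on a fusion identity, which all holomorphic line bundles over these loop spaces turn out to satisfy. We give applications to jet differentials and to hypersurfaces.

**Keywords:** loop space, transgression, fusion, Dolbeault cohomology, rational curves

**MSC:** Primary 58B12, Secondary 14M22, 53C08

## Introduction

The free loop space $LM=C^\infty(S^1,M)$ of a complex manifold $M$ is a complex Fréchet manifold. This article concerns its analytic cohomology in degree one: the Dolbeault group $H^{0,1}(LM)$ and the group $\mathrm{Pic}(LM)$ of holomorphic line bundles.

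Lempert and Zhang [LZ04] began the rigorous computation of Dolbeault groups of loop spaces of compact complex manifolds. The following is known.

1. The space $H^{0,1}(L\mathbb P^1)$ is infinite-dimensional, and all its classes are given by *local* functionals [LZ04]. Locality is a global phenomenon here, since non-local classes exist near the constant loops.
2. The group $\mathrm{Pic}(L\mathbb P^1)$ is a complex Lie group with Lie algebra $H^{0,1}(L\mathbb P^1)$ [Zha10].
3. If $M$ is rationally connected, then $LM$ contains many rational curves, and its holomorphic functions are constant [LS07].

To my knowledge, the literature does not settle degree one for rationally connected manifolds in general. The proofs of (1) and (2) use the Möbius group. They also use that every loop in $\mathbb P^1$ misses a point, so that $L\mathbb P^1$ is covered by vector spaces. Neither tool is available in general.

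We solve the problem for all rationally connected manifolds, using an idea of Waldorf [Wal16]. He showed that the transgression of gerbes to loop spaces [Gaw88, Bry93] can be inverted. A bundle over $LM$ with a *fusion product* and a suitable connection descends along the path fibration to a gerbe over $M$, a process he calls *regression*. Our setting differs from his in four ways.

1. Fusion is not additional structure. We derive a fusion identity from the holomorphic structure alone.
2. The path fibration is replaced by a space of rational curves through a base point. Parallel transport is replaced by the classification of bundles over $\mathbb P^1$.
3. There is no invariance under reparameterization. The regressed object therefore depends on jets of loops and has distributions on $S^1$ as coefficients.
4. No connection is given. We construct one whose curvature is the transgression of a 3-form, and Hodge theory forces that form to be exact.

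The locality theorem for $\mathbb P^1$ is an input to our proof. The use of Kollár's families of rational curves on loop spaces is due to Lempert and Szabó [LS07]. We treat smooth loops and degree one only.

## 1 Results of this Paper

### 1.1 Main Theorem

Let $M$ be a rationally connected complex projective manifold, for example a Fano manifold. Then $M$ is simply connected, and $H^q(M,\mathcal O)=0$ for $q>0$.

Put $S^1=\mathbb R/\mathbb Z$. Let $\mathcal D'$ be the space of distributions on $S^1$, and let $\int:\mathcal D'\to\mathbb C$ be evaluation on the function $1$. We identify $M$ with the constant loops, and write $\mathrm{ev}_0:LM\to M$ for evaluation at $0$.

**Definition A.** *Let $U\subset M$ be open. A* density *on $U$ is a smooth map $G:LU\to\mathcal D'$ such that $G(x)=G(x')$ on every open arc on which $x=x'$. A smooth 1-form $\theta$ on $LU$ is* local *if $\theta_x(v)=\theta_{x'}(v)$ whenever $x=x'$ near the support of $v$.*

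An example of a density is a function of finitely many derivatives of $x$, multiplied by a distribution. Holomorphic densities form a sheaf $\mathscr A$ over $M$. The total derivative $(\mathrm d_tG)(x)=\frac{d}{dt}G(x)$ defines a complex
$$\mathscr A^\bullet=\bigl(\mathscr A\xrightarrow{\ \mathrm d_t\ }\mathscr A\bigr)$$
in degrees $0$ and $1$. In Section 4 we define a transgression map
$$\mathscr T:\mathbb H^2(M,\mathscr A^\bullet)\longrightarrow H^{0,1}(LM),$$
whose values are represented by local forms.

**Theorem A.** *Let $M$ be a rationally connected projective manifold.*

*(a) The map $\mathscr T$ is an isomorphism. In particular, every class in $H^{0,1}(LM)$ is represented by a local form.*

*(b) Every holomorphic line bundle over $LM$ is isomorphic to $\mathrm{ev}_0^*N\otimes F\otimes P_f$. Here $N\in\mathrm{Pic}(M)$, the bundle $F$ is flat, and $P_f$ is the trivial bundle with $\bar\partial$ twisted by a closed local $(0,1)$-form $f$.*

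*(c) Every closed $(0,1)$-form on $LM$ is locally exact. Hence $H^1(LM,\mathcal O)\cong H^{0,1}(LM)$.*

The proof is in Section 6. The Picard group can be read off at once. Recall that the Brauer group of $M$ is $\mathrm{Br}(M)=H^3(M,\mathbb Z)_{\mathrm{tors}}$.

**Corollary A.** *There is an exact sequence*
$$0\to H^2(M,\mathbb Z)\to H^{0,1}(LM)\to\mathrm{Pic}(LM)\to\mathrm{Pic}(M)\oplus\mathrm{Br}(M)\to0 .$$

*Proof.* We use the exponential sequence on $LM$. Holomorphic functions on $LM$ are constant (Lemma 3.3). Since $\pi_1(LM)=H_2(M,\mathbb Z)$, we have $H^1(LM,\mathbb Z)=H^2(M,\mathbb Z)$. This gives the first three terms.

The Chern classes of flat bundles form the torsion subgroup of $H^2(LM,\mathbb Z)$, which is $\mathrm{Ext}(H_2(M,\mathbb Z),\mathbb Z)=\mathrm{Br}(M)$. By Theorem A (b), the image of $c_1$ is the sum of this subgroup and the torsion-free group $\mathrm{ev}_0^*H^2(M,\mathbb Z)\cong\mathrm{Pic}(M)$. ∎

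In particular, the transgression of a gerbe with non-torsion Dixmier–Douady class admits no holomorphic structure. Such gerbes exist, for example, over cubic threefolds.

### 1.2 Application to Jet Differentials

Let $E_m$ be the Green–Griffiths bundle of jet differentials of weight $m$ [GG80]. In coordinates, its sections are polynomials in $\dot x,\ddot x,\dots$ with holomorphic coefficients, where $x^{(k)}$ has weight $k$. The infinitesimal reparameterization $t^2\partial_t$ acts as the $\mathcal O$-linear derivation
$$D^*x^{(k)}=k(k-1)\,x^{(k-1)} .$$
For $m\ge1$ put $Q_m=\ker(D^*:E_m\to E_{m-1})$. These are vector bundles of finite rank (Lemma 2.2), with $Q_1=\Omega^1$ and $Q_2=\mathrm{Sym}^2\Omega^1$.

**Theorem B.** *There is an injective linear map*
$$\Pi:H^{0,1}(LM)\longrightarrow\prod_{m\ge1}\mathcal D'\otimes H^1(M,Q_m)$$
*whose image contains the direct sum. The classes of flat bundles correspond to $1\otimes H^1(M,\Omega^1)$.*

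Thus $\Pi$ is an isomorphism whenever only finitely many of the groups $H^1(M,Q_m)$ are non-zero. In general, the exact description of $H^{0,1}(LM)$ is Theorem A. We do not characterize the image of $\Pi$ by growth conditions.

**Corollary B.** *The classes in $H^{0,1}(LM)$ that are invariant under $\mathrm{Diff}^+(S^1)$ are exactly the flat ones. They form a copy of $H^2(M,\mathbb C)$.*

Both statements are proved in Section 6.3.

### 1.3 Application to Hypersurfaces

**Corollary C.** *Let $M\subset\mathbb P^n$ be a smooth hypersurface of degree $d$, with $2\le d\le n-2$. Then*
$$H^{0,1}(LM)\cong\mathcal D',\qquad \mathrm{Pic}(LM)\cong\mathbb Z\oplus\mathcal D'/\mathbb Z .$$

*Proof.* Let $X$ be the affine cone over $M$, and $X^*=X\setminus 0$. We count dimensions of jet schemes, as in [Mus01]. The scheme $J_kX$ of $k$-jets is cut out by $k+1$ equations in $\mathbb C^{(n+1)(k+1)}$. Its open part $J_kX^*$ is smooth of dimension $n(k+1)$.

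A jet of order $j\ge1$ at the vertex has the form $t^jy$ with $y(0)\neq0$. Since $X^*$ is smooth, these jets form a set of dimension at most
$$(n+1)(k+1-j)-\max(k+1-jd,0)\le n(k+1)-j(n+1-d).$$
The zero jet satisfies the same bound with $j=k+1$. So $J_kX$ is a complete intersection, and the complement of $J_kX^*$ has codimension at least $3$. In algebraic cohomology it follows that $H^0(J_kX^*,\mathcal O)=\mathcal O(J_kX)$ and $H^1(J_kX^*,\mathcal O)=0$.

The map $J_kX^*\to J_kM$ is a principal bundle for $\mathbb G_m\times\mathbb G_a^k$, and the $\mathbb G_m$-invariants of $\mathcal O(J_kX)$ are the constants. Therefore $H^1(J_kM,\mathcal O)=\mathrm{Hom}(\mathbb G_a^k,\mathbb G_a)$ has dimension $k$.

This space contains $\bigoplus_{m=1}^kH^1(M,E_m)$. By Lemma 2.2, each $H^1(M,E_m)$ is the direct sum of the $H^1(M,Q_j)$ with $1\le j\le m$. As $H^1(M,Q_1)=\mathbb C$, we get $H^1(M,Q_m)=0$ for $m\ge2$. Now apply Theorem B, Corollary A and the Lefschetz theorem. ∎

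Some bound on $d$ is needed. On a rational surface, Riemann–Roch gives $\chi(Q_2)=15-5c_2$. For a cubic surface this yields $\dim H^1(M,Q_2)\ge30$.

## 2 Densities and Local Functionals

We use the calculus of [KM97]. In particular, $LM$ is smoothly paracompact. A tangent vector at a loop is extended as a constant vector field in a chart, and charts are built from smooth families of holomorphic coordinates along the loop.

### 2.1 Local Functionals

Near a given time, a loop agrees with a loop in a small coordinate ball, obtained by multiplying with a cutoff function. Using partitions of unity on $S^1$, one sees that densities and local 1-forms are sheaves over $M$. The sheaf $\mathscr E$ of smooth densities is fine, because $\psi\in C^\infty(M)$ acts by $G(x)\mapsto(\psi\circ x)G(x)$.

If $\theta$ is local, then $d\theta(v,v')=0$ when $v$ and $v'$ have disjoint supports. Hence $d\theta$ is also determined by its values on small loops.

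A *local functional* is a function $F$ on $LU$ such that $dF$ is local. If $U$ is convex in coordinates, this means that $\partial_v\partial_{v'}F=0$ whenever $v,v'$ have disjoint supports. The integral of a density is a local functional. Let $\mathscr F$ be the sheaf over $M$ generated by the holomorphic local functionals.

The following is a version of the exactness of the variational complex [Tak79].

**Lemma 2.1.** *The sequence $0\to\mathbb C\to\mathscr A\xrightarrow{\mathrm d_t}\mathscr A\xrightarrow{\int}\mathscr F\to0$ is exact.*

*Proof.* We work in a ball around $0$. If $\mathrm d_tC=0$, then $C(x)$ is a number that depends only on the restriction of $x$ to any one arc. Using two disjoint arcs, we see that it is independent of $x$.

A local functional $F$ is the integral of the density $F(0)+\int_0^1x\cdot dF_{sx}\,ds$, where $dF_{sx}$ is regarded as a vector-valued distribution.

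Suppose $\int G=0$. Then $dG_y(v)$ has integral zero and is supported in $\operatorname{supp}v$. If $v$ is supported in a proper closed arc, let $\kappa_y(v)$ be the primitive of $dG_y(v)$ supported in that arc. By partitions of unity, $\kappa_y$ extends linearly to all $v$. On any open arc, $\kappa_y(v)$ depends only on the restrictions of $y$ and $v$. Let $C_0$ be a primitive of $G(0)$. Then $C(x)=C_0+\int_0^1\kappa_{sx}(x)\,ds$ is a holomorphic density with $\mathrm d_tC=G$. ∎

### 2.2 Expansion along the Constant Loops

Let $D:E_m\to E_{m+1}$ be the total derivative. Let $\mathscr I$ be the ideal generated by $\dot x,\ddot x,\dots$. The next lemma is the decomposition into quasi-primary fields familiar from conformal field theory.

**Lemma 2.2.** *For $m\ge1$, the sheaf $Q_m$ is locally free, and $E_m=\bigoplus_{j=0}^{m-1}D^jQ_{m-j}$ with $D$ injective on $E_m$. The projections onto the $Q_k$ are natural differential operators that preserve the powers of $\mathscr I$.*

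*Proof.* On $E_m$ we have $[D^*,D]=2m$. For $q\in Q_k$ this gives $D^*D^jq=j(2k+j-1)D^{j-1}q$. If the decomposition holds for $E_{m-1}$, then $D^*D$ is bijective on $E_{m-1}$. Hence $D^*:E_m\to E_{m-1}$ is onto, and $E_m=Q_m\oplus DE_{m-1}$. The projections are polynomials in $D$ and $D^*$, and both operators preserve $\mathscr I^r$. ∎

For a holomorphic vector bundle $E$, let $\mathcal D'E$ be the sheaf of its holomorphic $\mathcal D'$-valued sections. The Dolbeault resolution and the Green operator apply to such sections, so $H^q(M,\mathcal D'E)=\mathcal D'\otimes H^q(M,E)$.

A finite sum of sections of the sheaves $\mathcal D'E_m$ defines a holomorphic density, which we call *polynomial*. On polynomial densities $\mathrm d_t=\partial_t+D$, where $\partial_t$ acts on $\mathcal D'$. We say that a density *vanishes to order $r$* if its derivatives of order less than $r$ vanish at all constant loops.

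**Lemma 2.3.** *Let $G$ be a holomorphic density and $r\ge1$. Locally on $M$ there is a polynomial density $G_r$ such that $G-G_r$ vanishes to order $r$. It is unique modulo $\mathscr I^r$.*

*Proof.* Suppose $G$ vanishes to order $r\ge0$, and let $y$ be a constant loop. The distribution $d^rG_y(v_1,\dots,v_r)$ is supported in $\bigcap\operatorname{supp}v_i$, so its Schwartz kernel is supported on the diagonal. Suppressing vector indices, it is therefore a finite sum
$$\sum_\alpha\Psi_\alpha(y)\,v_1^{(\alpha_1)}\cdots v_r^{(\alpha_r)}$$
with unique coefficients $\Psi_\alpha(y)\in\mathcal D'$. These are holomorphic in $y$, and locally in $y$ only finitely many occur.

Differentiating $d^{r-1}G_y=0$ in $y$ shows that only terms with all $\alpha_i\ge1$ occur. Subtracting $\frac1{r!}\sum\Psi_\alpha(x)\,x^{(\alpha_1)}\cdots x^{(\alpha_r)}$ from $G$ raises the order of vanishing. Existence follows by induction. Uniqueness follows from that of the $\Psi_\alpha$. ∎

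We write a bar for the mean value over $S^1$.

**Lemma 2.4.** *There are sheaf maps $\pi_0:\mathscr A\to\mathcal O$ and $\pi_m:\mathscr A\to\mathcal D'Q_m$ for $m\geq 1$, natural under holomorphic maps, with the following properties.*

*(a) $\pi_0G$ is the restriction of $\int G$ to the constant loops. If $G\in\mathcal D'Q_m$, then $\pi_mG=G$ and the other components vanish.*

*(b) $\pi_1\mathrm d_t=d\,\pi_0$, and $\pi_m\mathrm d_t=0$ for $m\ne1$.*

*(c) For each $r$, locally all but finitely many $\pi_mG$ vanish to order $r$, and $\sum_m\int\pi_mG$ agrees with $\int G$ to that order.*

*Proof.* We first treat polynomial densities. The term $D^jq$, with $q\in\mathcal D'Q_m$, contributes $(-\partial_t)^jq$ to $\pi_m$. A term $G\in\mathcal D'\mathcal O$ can be written as $\bar G+\partial_tC$ with $\bar C=0$. It contributes $\bar G$ to $\pi_0$ and $-dC$ to $\pi_1$. Properties (a) and (b) are immediate, and $G-\sum\pi_mG$ is a total derivative.

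By Lemma 2.2, $\pi_m$ preserves $\mathscr I^r$. Hence it annihilates $\mathscr I^r$ for $r>m$. For general $G$, put $\pi_mG=\pi_mG_r$ with any $r>m$. Then $\pi_mG-\pi_mG_r\in\mathscr I^r$ for all $m$ and $r$, which gives (c). ∎

By Lemma 2.1 and property (b), the sections
$$\partial_t\pi_1G,\qquad d\,\overline{\pi_1G},\qquad\pi_2G,\quad\pi_3G,\ \dots$$
depend only on $F=\int G$. We call them the *symbols* of $F$. They are natural under holomorphic maps, and they vanish if $F$ is constant.

**Corollary 2.5.** *A section of $\mathscr F$ is zero if its symbols vanish and it vanishes on the constant loops.*

*Proof.* In this case $\pi_1G$ is a closed holomorphic 1-form, so its integral over loops in a ball is zero. By Lemma 2.4 (c), the Taylor series of $F$ vanishes. ∎

## 3 Holomorphic Bundles and Rational Curves

### 3.1 Transport

Let $\Lambda$ be $0$ or $\mathbb Z$, and put $A=\mathbb C/\Lambda$. We write $A$, and tensor products of $A$-bundles, additively.

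A *holomorphic $A$-bundle* is a smooth principal $A$-bundle with a rule that assigns to each smooth local section $s$ a closed $(0,1)$-form $\bar\partial s$, such that $\bar\partial(s+h)=\bar\partial s+\bar\partial h$. We do not assume that local holomorphic sections exist; this is proved in Lemma 5.3.

A closed $(0,1)$-form $f$ defines a bundle $P_f$, with a smooth section $s_0$ such that $\bar\partial s_0=f$. For $A=\mathbb C$, the isomorphism classes of bundles over $LM$ form $H^{0,1}(LM)$. For $A=\mathbb C/\mathbb Z\cong\mathbb C^\times$ we obtain line bundles.

The following space replaces the path fibration. Its construction is in Appendix A.

**Lemma 3.1.** *There are a point $o\in M$ and a complex manifold $R$ of holomorphic maps $w:\mathbb P^1\to M$ with $w(\infty)=o$, such that $e:R\to M$, $e(w)=w(0)$, is a surjective submersion. Its fibres over a non-empty Zariski open set $M^\circ$ are connected.*

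We fix an open cover $(U_a)$ of $M$ with holomorphic sections $\phi_a:U_a\to R$, and refine it when necessary. A *pointwise lift* is a local section of $LR\to LM$ of the form $w(x)(t)=s_t(x(t))$, where $s_t$ is a smooth family of local holomorphic sections of $e$.

**Lemma 3.2.** *(a) Let $w,w'$ be lifts of a path $x$ near a time $t$ with $x(t)\in M^\circ$. Then some lift equals $w$ before, and $w'$ after, an arbitrarily small interval around $t$.*

*(b) Every lift $w$ of a loop $x$ extends to a pointwise lift. If $w=\phi_a\circ x$ near certain disjoint closed arcs, with $a$ depending on the arc, then the pointwise lift can be chosen to keep this form.*

*Proof.* For (a), join $w(t)$ to $w'(t)$ in the fibre. Cover this path by charts in which $e$ is a linear projection. Pass from each chart to the next by interpolating the fibre coordinate with a cutoff function of time. For (b), apply the same interpolation to local holomorphic sections along $w$. ∎

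Each $w\in LR$ defines a holomorphic map
$$\Phi_w:L\mathbb P^1\to LM,\qquad\Phi_w(z)(t)=w(t)\bigl(z(t)\bigr).$$
Its restriction to the constant loops is a rational curve in $LM$ that joins $o$ to $e\circ w$.

Let $P$ be a holomorphic $A$-bundle over $LM$, and fix $p\in P_o$. Let $k$ be the degree of $P$ on this rational curve; it is zero if $A=\mathbb C$. Over the curve there is a unique meromorphic section with divisor $k\cdot[1]$ and value $p$ at $\infty$. We denote its value at $0$ by
$$u(w)\in P_{e\circ w}.$$
By the Cauchy formula, $u$ is smooth. It is holomorphic in holomorphic families, so it is a holomorphic section of the pullback of $P$ to $LR$. We obtain a holomorphic function
$$g:L(R\times_MR)\to A,\qquad g(w,w')=u(w)-u(w'),$$
which does not depend on $p$.

**Lemma 3.3** (cf. [LS07]). *Holomorphic 1-forms on $LM$ vanish. In particular, holomorphic functions are constant.*

*Proof.* A tangent vector to $LR$ gives a holomorphic vector field along the corresponding rational curve, and this field vanishes at $\infty$. Its pairing with a holomorphic 1-form is constant on $\mathbb P^1$, hence zero. So the form vanishes on the open image of $LR$, and $LM$ is connected. ∎

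### 3.2 The Loop Space of the Riemann Sphere

In this subsection $a$ and $b$ denote points of $\mathbb P^1$, and $\mathbb C_a=\mathbb P^1\setminus\{a\}$. Let $T$ be a holomorphic $A$-bundle over $L\mathbb P^1$, with a holomorphic section $\kappa$ over the constant loops.

For $z\in L\mathbb C$, the map $\lambda\mapsto z+\lambda$ is a rational curve that ends at the constant loop $\infty$. Transporting $\kappa(\infty)$ along these curves gives a holomorphic section $\kappa_\infty$ over $L\mathbb C$. Möbius transformations give sections $\kappa_a$ over $L\mathbb C_a$ in the same way. All of them agree with $\kappa$ on constant loops.

**Theorem 3.4** (Lempert–Zhang). *The functions $h_{ab}=\kappa_a-\kappa_b$ are local functionals on all of $L(\mathbb C_a\cap\mathbb C_b)$.*

We explain how this form of the theorem follows from [LZ04]. Let $A=\mathbb C$. By [LZ04, Section 3], the assignment $T\mapsto(h_{ab})$ identifies $H^{0,1}(L\mathbb P^1)$ with the space of holomorphic cocycles that are *cuspidal*. This means that $h_{\infty b}(z+\lambda)\to0$ as $\lambda\to\infty$, and likewise after Möbius transformations. The formula
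$$d_\zeta h_{a\zeta}(z)=F\Bigl(\zeta,\frac1{\zeta-z}\Bigr)d\zeta$$
defines a map $h\mapsto F$ onto a function space $\mathfrak F$. Its kernel is spanned by the cocycle of winding numbers, and it gives a topological isomorphism $H^{0,1}(L\mathbb P^1)\cong\mathbb C\oplus\mathfrak F$ [LZ04, Theorem 0.1, Sections 4–5]. The functions
$$F(\zeta,y)=\zeta^\nu\Bigl\langle\Psi,\prod_{j=0}^ny^{(d_j)}\Bigr\rangle,\qquad\Psi\in\mathcal D',\quad d_j\ge1,\quad 0\le\nu\le2n,$$
span a dense subspace of $\mathfrak F$ [LZ04, Theorem 1.5].

For $y=1/(\zeta-z)$, the form $\zeta^\nu\prod_jy^{(d_j)}(t)\,d\zeta$ is rational in $\zeta$ and has its only pole at $z(t)$. Its integral from $a$ to $b$ is therefore a holomorphic function of a finite jet of $z$ at $t$. Pairing with $\Psi$ gives a local cocycle with the given $F$. This cocycle is cuspidal: for $a=\infty$ the integral at $z+\lambda$ is $O(1/|\lambda|)$, and the span of these forms is Möbius invariant.

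Winding numbers are local as well. So $h_{ab}$ is local for a dense set of classes, and locality is a closed condition.

For $A=\mathbb C/\mathbb Z$, restriction to the constant loops is an isomorphism $H^2(L\mathbb P^1,\mathbb Z)\cong\mathbb Z$ [Zil77]. Hence $T$ is induced from a $\mathbb C$-bundle, and the theorem holds in this case too.

All arcs below have non-empty interior. A Liouville theorem of the following type goes back to [Lem04].

**Lemma 3.5.** *Let $B\subset S^1$ be a non-empty finite union of closed arcs, and let $z_0\in L\mathbb P^1$. Every holomorphic function $h$ on $Y=\{z:z|_B=z_0|_B\}$ is constant.*

*Proof.* Let $z\in Y$, and choose the coordinate on $\mathbb P^1$ so that $z$ is finite. Let $K$ be a closed arc disjoint from $B$, which we identify with a real interval. Let $\rho$ be smooth, positive inside $K$, and zero elsewhere. The loops
$$z_{\lambda,\varepsilon}(t)=z(t)+\frac{\varepsilon\rho(t)}{\lambda-t}$$
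form a holomorphic family in $Y$. It is defined for $\lambda\notin K$, and also for $\lambda\in\operatorname{int}K$ if $\varepsilon\neq0$. Hence
$$\frac1{2\pi i}\oint_{|\varepsilon|=1}h(z_{\lambda,\varepsilon})\,\frac{d\varepsilon}{\varepsilon^2}$$
is holomorphic for $\lambda\in\mathbb C\setminus\partial K$.

For $\lambda\notin K$, this integral is the Cauchy transform of the distribution $\rho\,dh_z$. It has no jump across $\operatorname{int}K$, so $dh_z$ vanishes there. Vectors supported off $B$ are dense in $T_zY$, and $Y$ is connected. ∎

For a closed arc $I$ and $q\in\mathbb P^1$, put $Z(I,q)=\{z:z|_I=q\}$.

**Lemma 3.6.** *Let $\tau$ be a holomorphic section of $T$ over $Z(I,q)$, and let $a\ne q$. Then $\tau-\kappa_a$ is constant on $Z(I,q)\cap L\mathbb C_a$.*

*Proof.* We may assume $a=\infty$. Let $K$ be a closed arc disjoint from $I$. We consider tangent vectors $v$ supported in $K$.

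For a loop $z$ with $b\notin z(K)$, choose $b'\notin z(S^1)$. For a local section $s$, put
$$\nabla^b_vs=d(s-\kappa_{b'})(v)+dh_{b'b}(v).$$
The last term is evaluated at any loop that avoids $b$ and $b'$ and agrees with $z$ near $K$. By Theorem 3.4 and the cocycle identity, the result is independent of all choices.

For $z\in Z(I,q)$, the number $\theta^b(z,v)=\nabla^b_v\tau$ depends holomorphically on $z$. By Lemma 3.5 with $B=I\cup K$, it depends only on $z|_K$ and $v$. It therefore extends holomorphically to all loops with $b\notin z(K)$.

The operators $\nabla^b-\theta^b$ agree on overlaps. They define a holomorphic partial connection $\nabla$ on all of $L\mathbb P^1$, in the directions supported in $K$, and $\nabla\tau=0$.

For $z\in L\mathbb C$, consider the map
$$\mathbb P^1\times\mathbb C\to L\mathbb P^1,\qquad(\lambda,\varepsilon)\mapsto z+\lambda+\varepsilon v .$$
The pullback of $\kappa_\infty$ extends holomorphically to $\lambda=\infty$, where both the map and the section are constant. So the covariant derivative of this pullback along $\partial_\varepsilon$ is a holomorphic function on $\mathbb P^1\times\mathbb C$ that vanishes at $\lambda=\infty$. Hence $\nabla_v\kappa_\infty=0$, and $d(\tau-\kappa_\infty)(v)=0$.

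As $K$ varies, these $v$ span a dense subspace of the tangent space of the affine space $Z(I,q)\cap L\mathbb C$. ∎

### 3.3 The Fusion Identity

We return to a bundle $P$ over $LM$.

**Proposition 3.7.** *Let $I$ and $J$ be disjoint closed arcs. Let $w_{ij}\in LR$, for $i,j\in\{0,1\}$, satisfy the following conditions.*

1. *The loops $w_{0j}$ and $w_{1j}$ are homotopic and agree outside $I$.*
2. *The loops $w_{i0}$ and $w_{i1}$ agree outside $J$, and $e\circ w_{i0}=e\circ w_{i1}$.*

*Then $g(w_{00},w_{01})=g(w_{10},w_{11})$.*

*Proof.* Put $\Phi_{ij}=\Phi_{w_{ij}}$, and consider the bundle
$$T=\sum_{i,j}(-1)^{i+j}\,\Phi_{ij}^*P$$
over $L\mathbb P^1$. Over the constant loops, let $\kappa$ be the alternating sum of the four meromorphic sections that define the $u(w_{ij})$. By condition 1 their divisors cancel, so $\kappa$ is holomorphic.

On $Z(I,\infty)$ we have $\Phi_{0j}=\Phi_{1j}$. On $Z(J,0)$ we have $\Phi_{i0}=\Phi_{i1}$. So $T$ has tautological holomorphic sections $\tau$ and $\tau'$ over these two spaces. They agree on the intersection, where all four maps coincide.

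By Lemma 3.6, the functions $\tau-\kappa_1$ and $\tau'-\kappa_1$ are constant on the loops that avoid the point $1$. Some such loop lies in both $Z(I,\infty)$ and $Z(J,0)$, so the two constants are equal.

At the constant loop $\infty$ we have $\tau=\kappa$, so the constant is zero. At the constant loop $0$ we get
$$0=\kappa-\tau'=g(w_{00},w_{01})-g(w_{10},w_{11}).\qquad∎$$

This is our substitute for the fusion product of [Wal16]. It compares the four loops obtained by exchanging pieces over two arcs. The form with three paths would require a symmetry under reflection of $S^1$, which our bundles need not have.

**Corollary 3.8.** *(a) If $w=w'$ near a closed arc $I$, then $g(w,w')$ is unchanged when both loops are deformed in the same way on $I$.*

*(b) Consider a two-parameter family in $L(R\times_MR)$ whose parameters affect only the values on disjoint closed arcs $I$ and $J$, respectively. Then the mixed derivative of $g$ vanishes.*

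*Proof.* Part (a) is Proposition 3.7, with $J$ the complement of a small open neighbourhood of $I$.

For (b), by density we may assume that $e\circ w$ meets $M^\circ$ in both gaps between $I$ and $J$. By Lemma 3.2, there is a lift $w''$ of $e\circ w$ that equals $w$ near $I$ and $w'$ near $J$. Deform it along with $w$ and $w'$. Then
$$g(w,w')=g(w,w'')+g(w'',w').$$
By (a), the first term is independent of the first parameter, and the second term is independent of the second parameter. ∎

## 4 Transgression

Let $\delta$ be the Čech differential, with $(\delta F)_{ab}=F_a-F_b$ on 0-cochains. A class $\xi\in\mathbb H^2(M,\mathscr A^\bullet)$ is represented by a 1-cochain $G$ and a 2-cochain $C$ of holomorphic densities, with
$$\delta G=\mathrm d_tC,\qquad\delta C=0 .$$
Since $\mathscr E$ is fine, there are cochains of smooth densities such that
$$C=\delta C',\qquad G=\mathrm d_tC'-\delta G'.\tag{4.1}$$
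Then $\delta\int G'=-\int G$ is holomorphic. So the local forms $\bar\partial\int G'_a$ agree on overlaps. They glue to a closed local $(0,1)$-form $f$ on all of $LM$, and we put $\mathscr T(\xi)=[f]$.

**Lemma 4.1.** *The map $\mathscr T$ is well defined.*

*Proof.* Another choice in (4.1) changes $C'$ by a coboundary $\delta C''$. It changes $G'$ by $\mathrm d_tC''$ plus a global density $G''$. Hence $f$ changes by $\bar\partial\int G''$. If $(G,C)$ is a coboundary, we can choose $C'$ and $G'$ holomorphic, and then $f=0$. ∎

The inclusion $\mathbb C\subset\mathscr A$ induces a map $H^2(M,\mathbb C)\to\mathbb H^2(M,\mathscr A^\bullet)$.

**Lemma 4.2.** *The map $\mathscr T$ sends $H^2(M,\mathbb C)$ isomorphically onto the classes of flat $\mathbb C$-bundles.*

*Proof.* Let $G=0$ and let $C$ be constant. Choose smooth functions and 1-forms with $C=\delta k$ and $dk=\delta\alpha$. We can take $C'=k$ and $G'=x^*\alpha$. Then $f$ is the $(0,1)$-part of the closed form $\theta=\int\omega(\,\cdot\,,\dot x)$, where $\omega=d\alpha_a$ represents $\pm[C]$.

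Since $M$ is simply connected, $[\omega]\mapsto[\theta]$ is an isomorphism $H^2(M,\mathbb C)\to H^1(LM,\mathbb C)$. If $f=\bar\partial h$, then $\theta-dh$ is a holomorphic 1-form. By Lemma 3.3, $\theta$ is then exact. ∎

## 5 Regression

Let $P$ be a holomorphic $A$-bundle over $LM$ whose restriction to the constant loops is trivial. For $A=\mathbb C$ this is automatic. For line bundles it holds after tensoring with a bundle $\mathrm{ev}_0^*N$.

### 5.1 Reconstruction of the Cocycle

Define holomorphic sections $\sigma_a(x)=u(\phi_a\circ x)$ over $LU_a$, and put $g_{ab}=\sigma_a-\sigma_b$. On constant loops, each $\sigma_a$ is the global holomorphic section through $p$. So $g_{ab}$ vanishes on constant loops.

Over a coordinate ball in $U_a\cap U_b$, the function $g_{ab}$ therefore has a unique $\mathbb C$-valued lift that vanishes on constant loops. By Corollary 3.8 (b), this lift is a local functional. Thus $(g_{ab})$ is a 1-cocycle in $\mathscr F$, which we call the *regression* of $P$.

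By Lemma 2.1, after refining the cover there are cochains of holomorphic densities with
$$g={\textstyle\int}G,\qquad\delta G=\mathrm d_tC,\qquad\delta C=c,\tag{5.1}$$
where $c$ is a 3-cocycle of constants.

**Lemma 5.1.** *The class $[c]\in H^3(M,\mathbb C)$ lies in the step $F^2$ of the Hodge filtration.*

*Proof.* By Lemma 2.4, we have $\delta\pi_0C=c$ and $\delta\,\overline{\pi_1G}=d\,\pi_0C$. So $[c]$ maps to zero in $\mathbb H^3(M,\mathcal O\to\Omega^1)=H^3(M,\mathbb C)/F^2$. ∎

### 5.2 Reconstruction of a Connection

The regression involves only small loops. The fusion identity carries this information to all loops.

**Lemma 5.2.** *Let $K$ be a closed arc. On the loops $x$ with $x(K)\subset U_a$, the bundle $P$ has a smooth partial connection $\nabla^a$ in the directions $v$ supported in $K$. It has the following properties.*

*(a) Its $(0,1)$-part is $\bar\partial$.*

*(b) If $w(x)$ is a pointwise lift with $w(x)=\phi_a\circ x$ near $K$, then $\nabla^a_v\,u(w(x))=0$.*

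*(c) If also $x(K)\subset U_b$, then $\nabla^b_v-\nabla^a_v=dg_{ab}(v)$. Here $dg_{ab}$ is regarded as a section of the sheaf of local 1-forms.*

*Proof.* Call $x$ *good* if it has a lift that equals $\phi_a\circ x$ near $K$. Near a good loop, choose a pointwise lift as in (b), and put $\sigma(x)=u(w(x))$. Define
$$\nabla^a_vs=d(s-\sigma)(v).$$
By Corollary 3.8 (a), this is independent of the lift. Properties (a) and (b) are clear.

We now extend the definition to an arbitrary loop $x_0$ with $x_0(K)\subset U_a$. Cover $S^1$ cyclically by arcs, each of which $x_0$ maps into one member of the cover. Take the first arc to be a neighbourhood of $K$ mapped into $U_a$, and take the overlaps disjoint from $K$. Choose two times in each overlap.

By Lemma 3.2, a loop near $x_0$ is good if, in each overlap, it lies in $M^\circ$ at one of the two times. Evaluation at all chosen times is locally a product projection $B\times Y\to B$ onto a polydisc. So the loops that are not good lie in $\Sigma\times Y$, where $\Sigma\subset B$ is analytic of codimension at least two.

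Let $V$ be the $(1,0)$-part of the constant vector field $v$. The $(0,1)$-part of $\nabla^a_vs$ is $\bar\partial s(v)$, which is smooth everywhere. The $(1,0)$-part is $\eta=V(s-\sigma)$. It satisfies $\bar\partial\eta=\mathcal L_V\bar\partial s$, and the right side is smooth and closed everywhere.

Solve this equation locally in the variables of $B$, with $Y$ and $v$ as smooth parameters. The difference between $\eta$ and this solution is holomorphic on $B\setminus\Sigma$. It extends by Riemann's theorem. The extension is smooth in the parameters, by Cauchy's formula on small circles that miss $\Sigma$. This defines $\nabla^a$ near $x_0$.

For (c), by linearity we may assume that $x(K)$ lies in a coordinate ball in $U_a\cap U_b$. On a dense open set of loops, $\nabla^b_v-\nabla^a_v$ is the derivative along $v$ of $g(w(x),w'(x))$, for two pointwise lifts. By Corollary 3.8 (b), its derivative in directions supported off $K$ vanishes. By continuity, this holds at all loops.

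Since $M$ is simply connected, we can deform $x$ into the ball while keeping it fixed near $K$. At the resulting loop, (c) holds by the definition of $g_{ab}$. ∎

**Lemma 5.3.** *The bundle $P$ has a holomorphic section near every loop.*

*Proof.* Given $x_0$, choose a partition of unity $(\rho_k)$ on $S^1$ such that $x_0$ maps the support of $\rho_k$ into some $U_{a_k}$, each support being an arc. Near $x_0$, put $\nabla_v=\sum_k\nabla^{a_k}_{\rho_kv}$.

This is a connection with $(0,1)$-part $\bar\partial$. On a dense open set there are local holomorphic sections $\sigma$, and $\nabla\sigma$ is holomorphic by Lemma 5.2 (b). Hence the curvature is a closed form of type $(2,0)$, and so it is holomorphic. Subtracting a local holomorphic primitive from $\nabla$ gives a flat connection. Its parallel sections are holomorphic. ∎

**Lemma 5.4.** *Let $\theta_a$ be local 1-forms on the $U_a$ with $\theta_a-\theta_b=dg_{ab}$. Then $P$ has a connection $\nabla$ over $LM$ that is given by $\nabla_v=\nabla^a_v+\theta_a(v)$ for $v$ of small support. Its curvature is obtained by gluing the forms $d\theta_a$.*

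*Proof.* By Lemma 5.2 (c), the formula is independent of $a$. It extends linearly to all $v$.

By partitions of unity, it suffices to compute the curvature on vectors $v,v'$ in two cases. Either both are supported in one short arc, or they are supported in disjoint short arcs.

On a dense set of loops, Lemma 3.2 gives a pointwise lift of the form $\phi_a\circ x$ near the one arc, or of the forms $\phi_a\circ x$ and $\phi_b\circ x$ near the two arcs. Let $\sigma$ be the corresponding section. Then $\nabla_v\sigma=\theta_a(v)$, and likewise for $v'$. So the curvature is $d\theta_a(v,v')$ in the first case and zero in the second. The claim follows by continuity. ∎

**Proposition 5.5.** *The class $[c]$ vanishes.*

*Proof.* Choose smooth functions $k$, 1-forms $\alpha$ and 2-forms $\beta$ with
$$\delta k=c,\qquad\delta\alpha=dk,\qquad\delta\beta=d\alpha .$$
Then $H=d\beta_a$ is a closed 3-form that represents $\pm[c]$. Since $\mathscr E$ is fine, (5.1) gives cochains of smooth densities with
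$$C-k=\delta C',\qquad G=x^*\alpha+\mathrm d_tC'-\delta G' .$$
The local forms
$$\theta_a=\int\beta_a(\,\cdot\,,\dot x)-d{\int}G'_a\tag{5.2}$$
satisfy $\theta_a-\theta_b=dg_{ab}$. By Lemma 5.4, $P$ has a connection with curvature $\pm\int H(\,\cdot\,,\cdot\,,\dot x)$.

The periods of this curvature lie in $\Lambda$. Since $M$ is simply connected, every class in $H_3(M,\mathbb Z)$ is represented by a map $S^3\to M$. It is therefore swept out by a map $S^2\to LM$. So the periods of $H$ lie in $\Lambda$, and $[c]$ is real. By Lemma 5.1,
$$[c]\in F^2\cap\overline{F^2}=0 .\qquad∎$$

## 6 Proof of Theorems A and B

### 6.1 Transgression after Regression

Let $P$ be as in Section 5. By Proposition 5.5, we can change $C$ by constants so that $c=0$. Then $(G,C)$ defines a class $\xi\in\mathbb H^2(M,\mathscr A^\bullet)$.

In (5.2) take $k$, $\alpha$ and $\beta$ to be zero. The cochains $C'$ and $G'$ then satisfy (4.1), and the connection $\nabla$ is flat. By Lemma 5.2 (a), its $(0,1)$-part is $\bar\partial-f$, where $f$ is the local form that represents $\mathscr T(\xi)$. Hence $P$ is the tensor product of $P_f$ and a flat bundle.

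For line bundles this proves Theorem A (b). For $A=\mathbb C$, together with Lemma 4.2, it shows that $\mathscr T$ is surjective. Theorem A (c) follows from Lemma 5.3 and smooth paracompactness.

### 6.2 Regression after Transgression

Let $\xi=[G,C]$, let $f$ be as in Section 4, and let $P=P_f$ with $A=\mathbb C$.

For $\lambda\in\mathbb P^1$, put $\phi_a^\lambda(y)=\phi_a(y)(\lambda)$. Let $\tilde\sigma_a(x,\lambda)$ be the holomorphic section of $P$ along $\lambda\mapsto\phi^\lambda_a\circ x$ that has value $p$ at $\infty$. Thus $\tilde\sigma_a(x,0)=\sigma_a(x)$.

**Lemma 6.1.** *For each $\lambda$, the function $x\mapsto\tilde\sigma_a(x,\lambda)-s_0$ is a smooth local functional on $LU_a$.*

*Proof.* Up to a constant, it is a Cauchy integral over $\mathbb P^1$ of the pullback of $f$. Since $f$ is local, the distribution $\varphi\mapsto f_y(\varphi v)$, defined on real test functions, depends locally on $(y,v)$. Its integral is $f_y(v)$. So the integrand of the Cauchy integral is the integral of a density in $x$, and the same holds for the result. ∎

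The sections $s_0-\int G'_a$ are holomorphic, and their differences are $\int G_{ab}$. By Lemma 6.1, they differ from the $\sigma_a$ by holomorphic local functionals. Hence
$$[g]=[{\textstyle\int}G]\quad\text{in }H^1(M,\mathscr F).\tag{6.1}$$
By Lemma 2.1, there is an exact sequence
$$H^2(M,\mathbb C)\to\mathbb H^2(M,\mathscr A^\bullet)\to H^1(M,\mathscr F).\tag{6.2}$$

If $\mathscr T(\xi)=0$, then $P$ is trivial, and so $g=0$. By (6.1) and (6.2), $\xi$ comes from $H^2(M,\mathbb C)$. By Lemma 4.2, $\xi=0$. This completes the proof of Theorem A. ∎

### 6.3 The Components of a Class

*Proof of Theorem B.* By Lemma 2.4 (b), the maps $\pi_m$ define maps of complexes
$$\mathscr A^\bullet\to\bigl(\mathcal O\xrightarrow{d}\mathcal D'\Omega^1\bigr),\qquad\mathscr A^\bullet\to\mathcal D'Q_m[-1]\quad(m\ge2).$$
Since $H^1(M,\mathcal O)=H^2(M,\mathcal O)=0$, the groups $\mathbb H^2$ of the targets are $\mathcal D'\otimes H^1(M,Q_m)$ for $m\geq 1$. Composing with $\mathscr T^{-1}$ defines $\Pi$.

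Let $(q_{ab})$ be a cocycle in $Q_m$, and let $\Psi\in\mathcal D'$. By Lemma 2.4 (a), the class of $(\Psi q_{ab},0)$ has the single component $\Psi\otimes[q]$. So the image of $\Pi$ contains the direct sum. On $H^2(M,\mathbb C)$, the map $\Pi$ is, up to sign, the Hodge isomorphism onto $1\otimes H^1(M,\Omega^1)$.

It remains to prove injectivity. Suppose that $\Pi$ annihilates $\mathscr T(\xi)$, and let $\varpi$ be one of the symbols of Section 2.2. By (6.1), the cocycle $\varpi(g)$ is a coboundary, say $\varpi(g_{ab})=F_a-F_b$. We claim that $F_a=0$.

Fix $y\in U_a$. For $\lambda$ with $\phi_a^\lambda(y)\in U_b$, and for loops $x$ near $y$, put
$$k_b(x,\lambda)=\tilde\sigma_a(x,\lambda)-\sigma_b(\phi_a^\lambda\circ x).$$
This function is holomorphic in $(x,\lambda)$. By Lemma 6.1, it is local in $x$. Since $k_b-k_{b'}=-(\phi_a^\lambda)^*g_{bb'}$, the value at $y$ of
$$\varpi\bigl(k_b(\,\cdot\,,\lambda)\bigr)+(\phi_a^\lambda)^*F_b$$
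is independent of $b$. It is thus a holomorphic function of $\lambda\in\mathbb P^1$ with values in a fixed vector space, so it is constant.

At $\lambda=\infty$ it vanishes, because $k_b$ and $\phi_a^\infty$ are constant. At $\lambda=0$ we can take $b=a$, and the value is $F_a(y)$. This proves the claim.

So all symbols of $g$ vanish, and $g=0$ by Corollary 2.5. By (6.1) and (6.2), $\xi$ comes from $H^2(M,\mathbb C)$, where $\Pi$ is injective. ∎

*Proof of Corollary B.* Flat classes are invariant, because $\mathrm{Diff}^+(S^1)$ is connected.

Conversely, consider an invariant class. Regression commutes with reparameterization, so each $g_{ab}$ is an invariant functional. Invariance under rotations shows that $\partial_t\pi_1g=0$, and that the $\pi_mg$ with $m\ge2$ do not depend on $t$.

By Lemma 2.4 (c), each Taylor coefficient of $g$ at a constant loop is a finite sum of terms, one for each weight $m$. Evaluate it on a vector $v$ supported in a short arc. A dilation of the arc by the factor $\varepsilon$ is a reparameterization, and it multiplies the term of weight $m$ by $\varepsilon^{1-m}$. So the terms with $m\ge2$ vanish on such $v$. By locality, they vanish on all $v$.

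Hence $\int\pi_mg=0$ for $m\ge2$, and taking symbols gives $\pi_mg=0$. By (6.1), the image of the class under $\Pi$ lies in $1\otimes H^1(M,\Omega^1)$. By Theorem B, the class is flat. ∎

## A Families of Very Free Curves

We prove Lemma 3.1. A map $w:\mathbb P^1\to M$ is *very free* if $w^*TM$ is ample. The very free maps with $w(\infty)=o$ form a smooth scheme $\mathrm{Hom}_o$, on which $e(w)=w(0)$ is a submersion. Any two points of $M$ lie on a very free curve [Kol96, IV.3].

We use the following theorem of Kollár [Kol00, Kol03]; see also [LS07].

*For a suitable point $o$, there is an irreducible family of maps $w:\mathbb P^1\to M$ with $w(\infty)=o$ on which $e$ is dominant and has irreducible general fibre.*

A general member of such a family is very free. Let $R$ be the component of $\mathrm{Hom}_o$ that contains the general members. The general fibre of $e:R\to M$ is connected, because the family selects a component of it and monodromy permutes the components transitively.

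It remains to make $e$ surjective. Suppose $y\notin e(R)$, and choose a very free map $w_1$ with $w_1(\infty)=o$ and $w_1(0)=y$. For $w\in R$, form a tree by attaching $w$ and $w_1$, at their points $\infty$, to a sphere mapped constantly to $o$. Mark a third point $\infty$ on that sphere.

Let $q$ be the point $0$ of either branch. On the tree we have $H^1(TM(-\infty-q))=0$. So the tree is a smooth point of the stack of stable maps, and it can be smoothed to a very free curve while the images of $\infty$ and $q$ are kept fixed.

These trees form an irreducible family, so their smoothings lie in one component $R'$ of $\mathrm{Hom}_o$. By construction, $e(R')$ contains $e(R)\cup\{y\}$.

Over a general point $y'$, the trees with $e(w)=y'$ form a connected family of smooth points in the fibre of the stack. They select a component of the fibre of $R'$ over $y'$. Since $R'$ is irreducible, that fibre is connected.

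The sets $e(R)$ are Zariski open, so finitely many such steps give a surjective map $e$. ∎
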